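\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\def\eps{\varepsilon}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\XX{\mathcal X}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\title{On the density of random sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron's random sum-free set $S$ is formed by examining the positive integers in order and accepting each with probability $1/2$, unless it is a sum of two numbers already accepted. We study three questions about this set:
\begin{itemize}
\item[(i)] Is the distribution of the density of $S$ discrete above $1/6$?
\item[(ii)] Does $S$ almost surely have positive upper density?
\item[(iii)] Does $S$ almost surely have a density, and is the whole distribution discrete?
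\end{itemize}
We answer (i) in the affirmative and determine the sets that occur. For this we combine containers with link graphs, following an approach used by Hancock and Treglown to count maximal solution-free sets. We answer (ii) and both parts of (iii) in the negative. In particular, for every $\eps>0$, with positive probability $S$ has at most $n^{1/2+\eps}$ elements up to $n$ for all large $n$. The exponent $1/2$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}
Write $\N:=\{1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$. A \emph{Schur triple} is a solution of $x+y=z$, where $x=y$ is permitted, and a set is \emph{sum-free} if it contains no Schur triple. The \emph{upper density} of $A\subseteq\N$ is $\limsup |A\cap[n]|/n$. When the limit exists we call it the \emph{density} $d(A)$.

Let $\xi_1,\xi_2,\dots$ be independent uniform elements of $\{0,1\}$, and define $S\subseteq \N$ recursively by
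$$x\in S\quad\Longleftrightarrow\quad \xi_x=1\ \text{ and }\ x\notin S+S.$$
This \emph{random sum-free set} was introduced in 1985 by Cameron~\cite{C1}, who showed that with probability about $0.218$ all its elements are odd. Call a sum-free set $E\subseteq\Z_q$ \emph{complete} if $E+E=\Z_q\setminus E$. Cameron~\cite{C2} proved that for each such $E$, with positive probability every element of $S$ has its residue in $E$ and $d(S)=|E|/(2q)$. Calkin~\cite{Cal} gave a general criterion for results of this kind in terms of representation functions. Calkin and Cameron~\cite{CC} showed that finitely many exceptional elements may occur: with positive probability $2$ is the only even element of $S$.

In each of these examples $S$ follows a periodic pattern and has a positive density. The following questions ask how typical this is. They go back to Cameron's work on the model (see~\cite{C2,C3,CC}), and to our knowledge they have remained open.
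\begin{itemize}
\item[(i)] Is the distribution of the density of $S$ discrete above $1/6$?
\item[(ii)] Does $S$ almost surely have positive upper density?
\item[(iii)] Does $S$ almost surely have a density, and is the whole distribution discrete?
\end{itemize}
We answer all three.

Our starting point is the method by which Hancock and Treglown~\cite{HT} count maximal solution-free sets, which builds on~\cite{wolf,BLST}. They place a solution-free set in one of Green's containers~\cite{Green}, fix a small part of the set, and record the effect of that part on the rest by a \emph{link graph}. For lower bounds they choose the small part so that its link graph has a prescribed shape. We use the first idea for (i) and the second for (iii). In our setting the small part has to be infinite, and the random process has to keep producing it. Arranging this is the main work of the paper, and it settles (ii).

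\subsection{Random sum-free sets of large density}
For $q=3k+2$ the set $\{k+1,\dots,2k+1\}$ is complete and sum-free in $\Z_q$. So each of the densities $1/4,\ 1/5,\ 3/16,\dots,(q+1)/(6q),\dots$ occurs with positive probability. Our first result shows that nothing else happens above $1/6$.

\begin{thm}\label{large}
Almost surely the following holds. If $S$ has upper density greater than $1/6$, then there are $q\equiv 2 \pmod 3$ and a complete sum-free set $E\subseteq\Z_q$ of size $(q+1)/3$ such that every element of $S$ has its residue in $E$, and
$$d(S)=\frac{q+1}{6q}.$$
\end{thm}

Haviv and Levy~\cite{HL} proved that the relative sizes of complete sum-free sets in cyclic groups are dense in $[0,1/3]$. The atoms of the distribution are therefore dense in $[0,1/6]$, and the constant in Theorem~\ref{large} cannot be lowered.

\subsection{Sparse random sum-free sets}
By the result of Haviv and Levy, $d(S)$ can be arbitrarily small. We show that it can be zero.

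\begin{thm}\label{sparse}
For every $\eps>0$, with positive probability $|S\cap[n]|\le n^{1/2+\eps}$ for all sufficiently large $n$.
\end{thm}

Every $x$ with $\xi_x=1$ lies in $S\cup(S+S)$. Hence almost surely $|S\cap[n]|\ge(1-o(1))\sqrt n$, and the exponent $1/2$ is best possible. We deduce Theorem~\ref{sparse} from a deterministic statement.

\begin{thm}\label{complete}
For every $\eps>0$ there are $c>0$ and a sum-free set $W\subseteq\N$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[(i)]
\item $|W\cap[n]|\le n^{1/2+\eps}$.
\item If $n\notin W$ then $n$ has at least $n^c$ representations as a sum of two elements of $W$.
\end{enumerate}
\end{thm}

The \emph{greedy extension} of a finite set is obtained by repeatedly appending the least larger integer that is not a sum of two existing terms. Dickson~\cite{Dickson} asked whether its differences are always eventually periodic; see also~\cite{CF,EG}. The set $W$ is the greedy extension of each of its long initial segments, so we obtain the following.

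\begin{cor}\label{greedy}
For every $\eps>0$ there is a finite sum-free set whose greedy extension $a_1<a_2<\cdots$ satisfies $a_k\ge k^{2-\eps}$ for all sufficiently large $k$.
\end{cor}

We recall that an aperiodic greedy extension, based on intervals of geometrically growing length, was announced in 2026. We have not been able to consult it, and we claim no priority for aperiodicity. The point of Corollary~\ref{greedy} is the rate of growth, which nearly matches the trivial bound $a_k=O(k^2)$.

\subsection{The existence and distribution of the density}
Our last two results answer question (iii).

\begin{thm}\label{none}
With positive probability $S$ has no density.
\end{thm}

\begin{thm}\label{cont}
There is an event $\mathcal E$ of positive probability such that, conditional on $\mathcal E$, the density of $S$ exists almost surely and its distribution has no atoms.
\end{thm}

Our constructions use sets defined by their digits, placed in separate residue classes. Both devices appear in the study of equations over sets of integers, for example in work of Je\.z and Okhotin~\cite{JO}. Leiss~\cite{Leiss} showed that sums and complements can generate intervals of geometrically growing length, and such intervals underlie Theorem~\ref{none}. The additional demands here are that every set used to build $W$ be sparse, and that the construction survive the random deletion of half its elements.

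Section~\ref{tools} contains our tools, and Section~\ref{seclarge} the proof of Theorem~\ref{large}. We construct $W$ in Section~\ref{secsparse} and prove Theorems~\ref{none} and~\ref{cont} in Section~\ref{secdens}. Three routine random choices are justified in the appendix.

\section{Containers and link graphs}\label{tools}
Throughout, $\Omega:=\{x:\xi_x=1\}$ and $T:=\N\setminus(S+S)$. We call the elements of $T$ \emph{free}. Thus $S=T\cap\Omega$, and whether $x$ is free is determined by $\xi_1,\dots,\xi_{x-1}$.

\subsection{Containers for the free numbers}
We use Green's container lemma (Proposition~9.1 of~\cite{Green}) for the equation $x+y=z$.

\begin{lemma}[\cite{Green}]\label{containers}
There is a family $\mathcal F_n$ of $2^{o(n)}$ subsets of $[n]$, each containing $o(n^2)$ Schur triples, such that every sum-free subset of $[n]$ lies in a member of $\mathcal F_n$.
\end{lemma}

There are so few containers that any container of $S\cap[n]$ must also contain nearly all of $T\cap[n]$.

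\begin{lemma}\label{transfer}
Almost surely both of the following hold.
\begin{enumerate}[(i)]
\item $T\cap[n]$ contains $o(n^2)$ Schur triples.
\item For every compact abelian group $K$, every $\theta\in K$ and every continuous $\phi:K\to\mathbb C$,
$$\sum_{x\in T\cap[n]}\phi(x\theta)=2\sum_{x\in S\cap[n]}\phi(x\theta)+o(n).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The variables $\zeta_x:=1_T(x)-2\cdot1_S(x)=1_T(x)(1-2\xi_x)$ are martingale differences. By Azuma's inequality, for a fixed $g:[n]\to[-1,1]$ we have $|\sum_{x\le n}g(x)\zeta_x|\geq\eps n$ with probability at most $2e^{-\eps^2n/2}$. So if we specify $2^{o(n)}$ such functions for each $n$, then almost surely these sums are all $o(n)$, uniformly in $g$.

Apply this to the indicator functions of $[n]\setminus F$ for $F\in\mathcal F_n$. If $S\cap[n]\subseteq F$ then $|(T\cap[n])\setminus F|=o(n)$, which gives (i).

Next apply it to $\cos(2\pi tx)$ and $\sin(2\pi tx)$ for $t\in n^{-2}\Z\cap[0,1]$. Rounding an arbitrary $t$ changes the sum by $O(1)$, so (ii) holds for every character $\phi$. Every continuous function is a uniform limit of linear combinations of characters.
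\end{proof}

\subsection{Link graphs}
Given $S_0,B\subseteq\N$, the \emph{link graph} $L_{S_0}[B]$ has vertex set $B$, with $x$ and $x'$ adjacent when $|x-x'|\in S_0$. (The link graphs of~\cite{HT} have further edges and loops, which we do not need.) The next lemma says that a finite part of $S$, however large, has a sparse link graph on the free numbers.

\begin{lemma}\label{link}
Almost surely, for every finite $S_0\subseteq S$ the graph $L_{S_0}[T\cap[n]]$ has at most $n+o(n)$ edges.
\end{lemma}
\begin{proof}
Fix a finite set $S_0\subseteq\N$ with maximum $M$. For $x>M$, let $N_x:=|(x-S_0)\cap T|$ if $(x-S_0)\cap S=\emptyset$, and let $N_x:=0$ otherwise. If $N_x\ge k$ then the first $k$ free numbers in $x-S_0$ were all rejected. Conditional on $\xi_1,\dots,\xi_{x-M-1}$ this has probability at most $2^{-k}$, so the conditional expectation of $N_x$ is at most $1$.

Now $N_x$ is bounded and is determined by $\xi_1,\dots,\xi_{x-1}$. Azuma's inequality, applied in each residue class modulo $M$, shows that almost surely $\sum_{M<x\le n}N_x\le n+o(n)$. There are only countably many sets $S_0$. Finally, if $S_0\subseteq S$ and $x>M$ is free, then $N_x$ is the number of neighbours of $x$ smaller than $x$.
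\end{proof}

\subsection{Confining the process}
The next lemma is a variant of Calkin's criterion~\cite{Cal}. Given $W\subseteq\N$ and $c>0$, call $x$ \emph{popular} if it has at least $x^c$ representations as a sum of two elements of $W$.

\begin{lemma}\label{trap}
Let $W,B\subseteq\N$ be disjoint. Suppose that no element of $W$ is a sum of two elements of $W\cup B$, and that every sufficiently large $x\notin W\cup B$ is popular.
\begin{enumerate}[(i)]
\item Almost surely every sufficiently large popular number is a sum of two elements of $W\cap\Omega$.
\item With positive probability $S\subseteq W\cup B$ and $S\cap W=W\cap\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Distinct unordered representations of $x$ are disjoint. So a popular $x$ fails to be a sum of two elements of $W\cap\Omega$ with probability at most $(3/4)^{x^c/2}$. These bounds are summable, which gives (i).

The same bounds hold conditional on the event $\Omega\cap[n_0]=W\cap[n_0]$. Taking $n_0$ large, we see that with positive probability every $x\in\Omega\setminus(W\cup B)$ is a sum of two elements of $W\cap\Omega$. In that case (ii) follows by induction on $x$: each $x\in W$ is free, and each $x\notin W\cup B$ lies in $S+S$ or outside $\Omega$.
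\end{proof}

\subsection{Compact groups}
We write $\mu$ for the Haar probability measure of a compact abelian group. We need Kneser's theorem for such groups, which includes the finite case.

\begin{thm}[\cite{Kneser}]\label{kneser}
Let $C,C'$ be non-empty compact subsets of a compact abelian group with $\mu(C+C')<\mu(C)+\mu(C')$. Then the stabiliser $H$ of $C+C'$ is open, and $$\mu(C+C')=\mu(C+H)+\mu(C'+H)-\mu(H).$$
\end{thm}

We also use a standard property of the Kronecker factor (see, e.g.,~\cite{EW}). The function $f$ below is the conditional expectation of $1_A$ on that factor.

\begin{fact}\label{kron}
Let $\sigma$ be an invertible ergodic measure-preserving map of a standard probability space with measure $\nu$, and let $A$ be measurable. Then there are a compact metrisable abelian group $K$, an element $\theta\in K$ generating a dense subgroup, and a measurable $f:K\to[0,1]$ with $\int f\,d\mu=\nu(A)$, such that the continuous function $\phi(g):=\int f(h)f(h+g)\,d\mu(h)$ satisfies
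$$\sum_{s\le n}\big|\nu(A\cap\sigma^{-s}A)-\phi(s\theta)\big|=o(n).$$
\end{fact}

\section{Random sum-free sets of large density}\label{seclarge}
We first use the link graphs to show that $T$ essentially lies in a small set of residue classes. The containers then show that this set of residues is sum-free.

\begin{proof}[Proof of Theorem~\ref{large}]
Assume the conclusions of Lemmas~\ref{transfer} and~\ref{link}, and suppose that $S$ has upper density greater than $1/6$. By Lemma~\ref{transfer}(ii) there are $\alpha>1/3$ and a sequence $n_i\to\infty$ with $|T\cap[n_i]|/n_i\to\alpha$.

\begin{claim}\label{periodic}
There are $q\in\N$ and $E\subseteq\Z_q$, with $E=-E$ and $|E|=(q+1)/3$, such that the elements of $T$ with residue outside $E$ have density zero.
\end{claim}

To prove the claim, let $\sigma$ be the shift on $\{0,1\}^{\Z}$ and let $A:=\{\omega:\omega_0=1\}$. Let $\nu_0$ be a weak limit point of the measures $n_i^{-1}\sum_{x\in[n_i]}\delta_{\sigma^x1_T}$. Then $\nu_0$ is invariant and $\nu_0(A)=\alpha$. Lemma~\ref{link} gives $\sum_{s\in S}\nu_0(A\cap\sigma^{-s}A)\le1$. Hence some ergodic component $\nu$ of $\nu_0$ satisfies
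$$\nu(A)>1/3\qquad\text{and}\qquad\sum_{s\in S}\nu(A\cap\sigma^{-s}A)<\infty.$$
Take $K,\theta,f,\phi$ from Fact~\ref{kron}. Then $\sum_{s\in S\cap[n]}\phi(s\theta)=o(n)$, so Lemma~\ref{transfer}(ii) gives
\begin{equation}\label{null}
\sum_{x\in T\cap[n]}\phi(x\theta)=o(n).
\end{equation}

The set $C_0:=\{f>0\}$ has measure greater than $1/3$. Averages of $1_{C_0}$ over shrinking neighbourhoods $U_k$ of $0$ converge to $1_{C_0}$ in $L^1$, and so almost everywhere along a subsequence. Thus there is a compact $C\subseteq C_0$ with $\mu(C)>1/3$ such that $\mu((C_0-g)\cap U_k)/\mu(U_k)\to1$ along this subsequence for every $g\in C$. For $g,g'\in C$ the sets $C_0-g$ and $C_0-g'$ then meet in positive measure, so $\phi(g'-g)>0$.

By compactness, $\phi$ is bounded away from zero on an open set $O\supseteq C-C$. By equidistribution the set $\{x:x\theta\in O\}$ has lower density at least $\mu(O)$, and by \eqref{null} it meets $T$ in a set of density zero. Therefore
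$$\mu(C-C)\le1-\alpha<2\mu(C).$$
By Theorem~\ref{kneser} the stabiliser $H$ of $C-C$ is open. Identify $K/H$ with $\Z_q$ by sending $\theta$ to $1$. Let $C_1$ be the image of $C$, and put $E:=\Z_q\setminus(C_1-C_1)$. Then $E=-E$ and $|E|=q+1-2|C_1|$, and the elements of $T$ with residue outside $E$ have density zero. Both $|E|$ and $|C_1|$ are integers greater than $q/3$, so both equal $(q+1)/3$. This proves the claim.

\smallskip
For any $q$ and $E$ as in Claim~\ref{periodic} we have $|E|/q-\alpha<1/(3q)$. So there is $\eta>0$ such that, for all large $n=n_i$,
\begin{equation}\label{missing}
|\{x\in[n]\setminus T: x\bmod q\in E\}|\le(1/3-\eta)n/q.
\end{equation}
Suppose that $e+e'=e''$ in $E$. By \eqref{missing}, at least $\eta n/q-O(1)$ elements $z\in T\cap(2n/3,n]$ have residue $e''$. Each has at least $2n/(3q)-O(1)$ representations $z=x+y$ with $x\equiv e$ and $y\equiv e'$. By \eqref{missing} again, at least $2\eta n/q-O(1)$ of these have $x,y\in T$. This contradicts Lemma~\ref{transfer}(i), so $E$ is sum-free.

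In particular $|E+E|\le q-|E|<2|E|$. Let $\Z_{q'}$ be the quotient of $\Z_q$ by the stabiliser of $E+E$, and let $E'$ be the image of $E$. Then $E'$ is sum-free and $|E'|>q'/3$, and $|E'+E'|=2|E'|-1$ by Theorem~\ref{kneser}. It follows that $3|E'|-1=q'$ and that $E'$ is complete. The pair $q',E'$ also satisfies Claim~\ref{periodic}, so we may assume that $E$ itself is complete.

Suppose that some $s\in S$ has residue outside $E$. As $E$ is complete and $E=-E$, there are $e,e'\in E$ with $e+s\equiv e'$. Let $n=n_i$ be large. By \eqref{missing}, $T\cap[n]$ has at least $(2/3+\eta)n/q-O(1)$ elements in each of the classes $e$ and $e'$. By Lemma~\ref{transfer}(ii), $S\cap[n]$ has at least $n/(3q)$ elements in the class $e$. But $S+s$ and $T$ are disjoint, and the class $e'$ has only $n/q+O(1)$ elements in $[n+s]$. This is a contradiction.

So every element of $S$ has residue in $E$, and hence every integer with residue in $E$ is free. Thus $d(T)=|E|/q$ and $d(S)=(q+1)/(6q)$.
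\end{proof}

\section{Sparse random sum-free sets}\label{secsparse}
The construction has two parts. We first find a finite family of sparse sets in which the complement of each member is essentially a union of sumsets of members. We then assign members to residue classes so that only the intended sumsets matter.

\subsection{Sets defined by their digits}
Let $p$ be a sufficiently large prime. A \emph{digit} is an integer of absolute value less than $p/2$. Every $x\in\N$ has a unique expansion $x=\sum_{k=0}^{\ell}x_kp^k$ in digits with $x_\ell\neq0$, and then $x_\ell>0$. We write $\ell=\ell(x)$ and put $x_k:=0$ for $k>\ell$. Let
$$M_0:=101\cdot103,\quad M_1:=103\cdot107,\quad M_2:=107\cdot109,\quad M_3:=109\cdot101,$$
with indices in $\Z_4$. So $M_i$ is coprime to $M_{i+2}$, and shares a prime factor with each of $M_{i-1}$ and $M_{i+1}$. The following fact is proved in the appendix.

\begin{fact}\label{alph}
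There are pairwise disjoint sets $A_i,A_i'$ $(i\in\Z_4)$, of total size at most $\sqrt p\log p$, with the following properties for each $i$.
\begin{enumerate}[(i)]
\item The elements of $A_i\cup A_i'$ are non-zero multiples of $M_i$ of absolute value at most $0.3p$.
\item Every digit has at least two representations in $A_i+A_{i+2}$ and at least two in $A'_i+A'_{i+2}$.
\end{enumerate}
\end{fact}

We call these eight sets \emph{alphabets}. A \emph{template of type $i$} is a sequence $D_1,\dots,D_r$ of pairwise disjoint non-empty sets, where $1\le r\le6$ and each set is declared \emph{long} or \emph{short}. A long set must be a subset of $A_i$ or of $A_i'$. A short set must have the form $\{d\}$ with $0<|d|<0.4p$.

The template defines the set of all $x\in\N$ whose digit string $x_0x_1\cdots x_\ell$ consists of $r$ consecutive non-empty blocks, where the $k$th block has its digits in $D_k$ and has length one if $D_k$ is short. Let $\XX$ be the finite family of sets defined by templates. Counting digit strings gives
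\begin{equation}\label{size}
|X\cap[n]|\le n^{1/2+\log\log p/\log p+o(1)}\qquad\text{for each }X\in\XX.
\end{equation}

Put $D_{r+1}:=\{0\}$. Call a pair of digits \emph{allowed} if it lies in $D_k\times D_{k+1}$ for some $k\le r$, or in $D_k\times D_k$ for some long $D_k$. Since the $D_k$ are disjoint, $x$ belongs to the set defined by the template if and only if $x_0\in D_1$ and $(x_j,x_{j+1})$ is allowed for all $0\le j\le\ell$.

Say that $(Y,Z)$ \emph{splits $x$ at $k$ positions} if there are $2^k$ numbers $y\in Y$ with $x-y\in Z$, obtained from one digit string by choosing freely between two digits at each of $k$ positions.

\begin{lemma}\label{cover}
Let $X\in\XX$ and $x\in\N\setminus X$, with $\ell:=\ell(x)\ge4$. Then there are $Y,Z\in\XX$ such that $(Y+Z)\cap X=\emptyset$ and $(Y,Z)$ splits $x$ at $\ell-3$ positions.
\end{lemma}
\begin{proof}
Let $D_1,\dots,D_r$ be a template for $X$, of type $i$. If $x_0\notin D_1$, put $j:=0$. Otherwise let $j$ be least such that $(x_j,x_{j+1})$ is not allowed, and replace $j$ by $\ell-1$ if $j=\ell$. Call the positions $j,j+1,\ell-1,\ell$ \emph{special}. We will write $x=y+z$ so that the special digits of $y$ and $z$ force the same defect on every element of $Y+Z$.

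\smallskip\noindent{\bf Splitting the digits.}
Put $w_k:=x_k$ for all $k$, with one exception: if $x_\ell<p/4$ and $x_{\ell-1}<-0.3p$, put $w_{\ell-1}:=x_{\ell-1}+p$ and $w_\ell:=x_\ell-1$. So $x=\sum w_kp^k$. We choose digits with $y_k+z_k=w_k$.

Let $A,A'$ be the alphabets of one of the types $i\pm1$, chosen so that $w_\ell\notin A\cup A'$, and let $B,B'$ be those of the other. At positions $k<j$ take $(y_k,z_k)\in A\times B$. At positions $j+1<k<\ell-1$ take $(y_k,z_k)\in A'\times B'$. By Fact~\ref{alph}(ii) there are at least two choices at each of these positions.

At special positions we require $|y_k|,|z_k|<0.4p$. If $x_\ell\ge p/4$ we also require $y_\ell,z_\ell>0$. If $x_\ell<p/4$ we set $y_\ell:=w_\ell$ and $z_\ell:=0$, and require $z_{\ell-1}>0$. In this second case $-0.3p\le w_{\ell-1}<0.7p$. Moreover, if $w_\ell=0$ then $w_{\ell-1}>p/2$, and so $y_{\ell-1}>0$. Hence $y,z>0$ in all cases.

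At each special position that remains to be split, these requirements leave an interval of at least $p/11$ values for $y_k$. We choose the values one position at a time, so that:
\begin{enumerate}[(a)]
\item $y_k$ and $z_k$ are non-zero, lie in no alphabet, and differ from $w_\ell$ and from all special digits chosen earlier;
\item no element of $(y_j+B)\cup(z_j+A)$ is congruent modulo $p$ to an element of $D_1\cup\dots\cup D_{r+1}$.
\end{enumerate}
Condition (a), and condition (b) for $D_{r+1}$ and the short sets, exclude $O(\sqrt p\log p)$ values. Suppose that $y_j+b\equiv a\pmod p$, where $b\in B$ and $a$ lies in a long set. Since $|y_j+b-a|<p$ we have $y_j=a-b$. So $y_j$ is divisible by a fixed prime, which is at least $101$. The same argument applies to $z_j$. The long sets therefore exclude a proportion at most $2/101+o(1)$ of the interval, and the choice is possible.

Let $Y$ be defined by the template
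$$A,\ \{y_j\},\ \{y_{j+1}\},\ A',\ \{y_{\ell-1}\},\ \{y_\ell\},$$
in which $A$ and $A'$ are long. Here we list each special position once, and omit $A$ if $j=0$, $A'$ if $j\ge\ell-3$, and $\{y_\ell\}$ if $y_\ell=0$. Define $Z$ in the same way from $B$, $B'$ and the $z_k$. By (a) and the choice of $A,A'$, these are templates. Clearly $(Y,Z)$ splits $x$ at $\ell-3$ positions.

\smallskip\noindent{\bf The sumset avoids $X$.}
Suppose that $x'=y'+z'$ with $x'\in X$, $y'\in Y$ and $z'\in Z$. Let $k$ be the least position at which $y'$ or $z'$ has a digit from a short set; so $k=0$ if $j=0$. For $h<k$ we have $|y'_h+z'_h-x'_h|<p$, so $x'_h=y'_h+z'_h$ by induction on $h$. Thus
\begin{equation}\label{tail}
\sum_{h\ge0}x'_{k+h}p^h=\sum_{h\ge0}(y'_{k+h}+z'_{k+h})p^h.
\end{equation}
In particular $x'_k\equiv y'_k+z'_k\pmod p$. By (b), both $y'$ and $z'$ must have their first short digit at position $k$.

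If $j\ge\ell-3$, the right side of \eqref{tail} equals $\sum_{h\geq 0} x_{j+h}p^h$, so $x'_{k+h}=x_{j+h}$ for all $h\ge0$. If $j<\ell-3$, it is congruent to $x_j+px_{j+1}$ modulo $p^2$, so $(x'_k,x'_{k+1})=(x_j,x_{j+1})$. In both cases either $x'_0\notin D_1$, or $x'$ contains the pair of $x$ that is not allowed. That pair has a non-zero first digit, as it is the first such pair in $x$. This contradicts $x'\in X$.
\end{proof}

\subsection{Labelling residue classes}
The next lemma shows that any prescription for the sums of labelled residues can be realised exactly in a cyclic group.

\begin{lemma}\label{label}
Let $\Lambda$ be a finite non-empty set and, for each $X\in\Lambda$, let $P(X)\subseteq\Lambda^2$ be a symmetric relation. Then there are an integer $m$ whose prime factors all exceed $p$, a set $V\subseteq\Z_m$ and a surjection $\lambda:V\to\Lambda$ such that, for all $x\in\Z_m$,
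$$\{(\lambda(y),\lambda(z)):y,z\in V,\ y+z=x\}=\begin{cases}P(\lambda(x))&\text{if }x\in V,\\ \Lambda^2&\text{if }x\notin V.\end{cases}$$
\end{lemma}

Our group will be a product of cyclic groups. Each element of $V$ will vanish in one coordinate and carry a name in several others. A sum can then lie in $V$ only if the names of the summands match. The coordinates are indexed by the set $J$ in the following fact, which is proved in the appendix.

\begin{fact}\label{tags}
For every sufficiently large prime $r$ there is $J\subseteq\Z_r\setminus\{0\}$ with the following properties.
\begin{enumerate}[(i)]
\item For each $t\in J$ the set $N(t):=\{j\in J:j-t\in J\}$ is non-empty.
\item For all $u\in\Z_r$ and $j,k\in\Z_r\setminus\{u\}$ there are $t_1,t_2\in J$ with $t_1+t_2=u$ such that none of $\pm(t_1-t_2)$, $j-t_1$, $j-t_2$, $k-t_1$, $k-t_2$ lies in $J\cup\{0\}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Lemma~\ref{label}]
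Fix such a prime $r>p$ and set $J$. Note that $t\notin N(t)$, and that $t_1+t_2\in N(t_1)\cap N(t_2)$ whenever $t_1,t_2,t_1+t_2\in J$. Let $s$ be large in terms of $r$ and $|\Lambda|$.

\smallskip\noindent{\bf Tests and names.}
A \emph{condition on coordinate $j\in J$} is one of the formal expressions
$$\omega_j=0,\qquad \omega_j\ne0,\qquad f_i(\omega_j)=e,\qquad f_i(\omega_j)\ne e\qquad(1\le i\le9,\ 0\le e\le s).$$
There are fewer than $s^2$ conditions. A \emph{test} consists of labels $Y_1,Y_2\in\Lambda$, elements $t_1,t_2\in J$ with $\pm(t_1-t_2)\notin J\cup\{0\}$, and a list of conditions of one of two kinds.
\begin{itemize}
\item An \emph{ordinary} test has at most four conditions, all on coordinates outside $\{t_1,t_2\}\cup N(t_1)\cup N(t_2)$.
\item An \emph{exceptional} test has $u:=t_1+t_2\in J$, and its only condition is $\omega_u\ne0$.
\end{itemize}
Each test has a first and a second \emph{name}. The $h$th name has \emph{tag} $t_h$ and \emph{label} $Y_h$.

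Encode each name $\kappa$ by $f_1(\kappa),\dots,f_9(\kappa)\in[s]$ as follows. The value $f_1(\kappa)$ records $h,t_1,t_2,Y_1,Y_2$, the kind of the test and the coordinates of its conditions. The pair $(f_{2i}(\kappa),f_{2i+1}(\kappa))$ records the $i$th condition, or its absence. This is possible since $s$ is large, and the encoding is injective. Introduce two further symbols $0$ and $*$, on which every $f_i$ is zero.

A \emph{profile} is a pair $(u,(\omega_j)_{j\in J})$, where $u\in\Z_r$ and each $\omega_j$ is a name, $0$ or $*$. Every condition is now true or false for a given profile. The profile \emph{fits} the name $\kappa$ if:
\begin{enumerate}[(a)]
\item $u$ is the tag of $\kappa$, and $\omega_u=0$;
\item $\omega_j=\kappa$ for every $j\in N(u)$;
\item when $\kappa$ is the first name of an ordinary test, all conditions of that test hold;
\item when $\kappa$ is the second name of an ordinary test, $\omega_j=0$ for every coordinate $j$ on which that test has a condition.
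\end{enumerate}
By Fact~\ref{tags}(i) a profile fits at most one name. Call a test, and its two names, \emph{sound} if the following holds: whenever a profile with $u=t_1+t_2$ satisfies the conditions of the test and fits a name with label $X$, we have $(Y_1,Y_2)\in P(X)$. This definition ranges over all names, sound or not, so it is not circular.

\smallskip\noindent{\bf The group.}
The following claim is proved in the appendix.

\begin{claim}\label{colour}
Let $j\in J$. For every sufficiently large prime $q_j$ there is a colouring $\chi_j$ of $\Z_{q_j}$ by sound names, $0$ and $*$, with $\chi_j^{-1}(0)=\{0\}$, such that the following holds for all sound names $\kappa,\kappa'$. The set $\chi_j^{-1}(\kappa)+\chi_j^{-1}(\kappa')$ contains every non-zero element. It contains $0$ if and only if $\kappa$ and $\kappa'$ are the two names of a test, and that test is not an exceptional test with $t_1+t_2=j$.
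\end{claim}

Choose the $q_j$ distinct and larger than $r$, and identify $\Z_r\times\prod_{j\in J}\Z_{q_j}$ with $\Z_m$. The profile of an element $x=(u,(x_j))$ is $(u,(\chi_j(x_j)))$. Let $V$ be the set of elements whose profile fits a name, and let $\lambda(x)$ be the label of that name. By (b), the name is sound.

\smallskip\noindent{\bf Only the prescribed pairs occur.}
Suppose that $x=y+z$ with $x,y,z\in V$, and let $u$ be the $\Z_r$-coordinate of $x$. By (b), $\chi_u(y_u)$ and $\chi_u(z_u)$ are the names of $y$ and $z$. By (a), $y_u+z_u=0$. So these are the two names of a sound test with $t_1+t_2=u$, and by Claim~\ref{colour} the test is ordinary. By (c) and (d), the profile of $x$ satisfies its conditions. Soundness and symmetry now give $(\lambda(y),\lambda(z))\in P(\lambda(x))$.

\smallskip\noindent{\bf All the prescribed pairs occur.}
Let $x$ have profile $(u,(\omega_j))$. Let $(Y_1,Y_2)\in\Lambda^2$, and assume that $(Y_1,Y_2)\in P(\lambda(x))$ if $x\in V$. We first find a sound test with labels $Y_1,Y_2$ and $t_1+t_2=u$ whose conditions hold for $x$.

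If $u\notin J$, use no conditions. If $u\in J$ and $\omega_u\ne0$, use an exceptional test. Otherwise fix $j\in N(u)$, put $\kappa:=\omega_j$, and write $C_i$ for the condition $f_i(\omega_j)=e$ with $e=f_i(\kappa)$. Use the first of the following cases that applies.
\begin{itemize}
\item If $\kappa$ is not a name, or its tag is not $u$, use $C_1$.
\item If (b) fails at some $k\in N(u)$, choose $i$ with $f_i(\omega_k)\ne f_i(\kappa)$. Use this inequality and $C_i$.
\item If (c) fails because the $i$th condition of $\kappa$ is false, use the negation of that condition together with $C_1,C_{2i},C_{2i+1}$.
\item If (d) fails at a coordinate $k$, use $\omega_k\ne0$ and $C_1$.
\item Otherwise $x\in V$ and its profile fits $\kappa$. Use $C_1$.
\end{itemize}
In each of these five cases there are at most four conditions, on at most two coordinates, neither of which is $u$. So Fact~\ref{tags}(ii) always supplies $t_1,t_2$ completing the test. In the last case the test is sound because $C_1$ determines the label. In every other case it is sound because no profile with first entry $u$ that satisfies the conditions fits any name.

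We now write $x=y+z$, where the profiles of $y$ and $z$ fit the first and second names of this test. Give $y$ and $z$ the $\Z_r$-coordinates $t_1$ and $t_2$, and treat each $i\in J$ as follows.
\begin{itemize}
\item If the test is ordinary and has a condition on $i$, put $y_i:=x_i$ and $z_i:=0$.
\item If $i\in N(t_1)\cap N(t_2)$, choose $y_i,z_i$ of the required colours by Claim~\ref{colour}. This is possible since $x_u\ne0$ when the test is exceptional.
\item Otherwise at most one of $y_i,z_i$ is constrained, since $t_1\notin N(t_2)\cup\{t_2\}$ and $t_2\notin N(t_1)$. Choose that one as required, and let the other make up the sum.
\end{itemize}
Thus $(Y_1,Y_2)$ occurs. Finally $0\notin V$, so every pair of labels occurs for $x=0$, and $\lambda$ is surjective.
\end{proof}

\subsection{The construction}\label{assembly}
Let $\Lambda$ consist of $\XX$ and finitely many \emph{extra} labels. For $X\in\XX$ put
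$$P(X):=\{(Y,Z)\in\XX^2:(Y+Z)\cap X=\emptyset\}.$$
For an extra label $\beta$, let $P(\beta)\subseteq\Lambda^2$ be any symmetric relation. Apply Lemma~\ref{label}, and write $\lambda(x)$ for the label of $x\bmod m$ when this is defined. Set
$$W:=\{x\in\N:\lambda(x)\in\XX\text{ and }x\in\lambda(x)\},\qquad B_\beta:=\{x\in\N:\lambda(x)=\beta\},$$
and let $B$ be the union of the sets $B_\beta$ over the extra labels. From now on popularity refers to this $W$ and to $c:=1/(3\log_2p)$.

\begin{lemma}\label{built}
With this notation the following hold.
\begin{enumerate}[(i)]
\item Let $x$ be sufficiently large, and suppose that $(Y,Z)\in\XX^2$ splits $x$ at $k\ge\ell(x)/2-3$ positions. If $\lambda(x)$ is undefined or $(Y,Z)\in P(\lambda(x))$, then $x$ is popular.
\item The sets $W$ and $B$ satisfy the hypotheses of Lemma~\ref{trap}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{label} there is $v\in\Z_m$ with $\lambda(v)=Y$ and $\lambda(x-v)=Z$. Changing one digit of $y$ changes $y$ by a unit modulo $m$, as every prime factor of $m$ exceeds $p$. The subset sums of any $m$ units cover $\Z_m$, since each further unit enlarges the set of sums until it is the whole group. So at least $2^{k-m}$ of the given representations $x=y+z$ have $y\equiv v$, and for these $y,z\in W$. As $2^{k-m}\ge x^c$ for large $x$, this proves (i).

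Suppose that $x=y+z$ with $x\in W$ and $y,z\in W\cup B$. Then $(\lambda(y),\lambda(z))\in P(\lambda(x))\subseteq\XX^2$. So $y,z\in W$, and $x$ lies in both $\lambda(y)+\lambda(z)$ and $\lambda(x)$, contrary to the definition of $P$.

Now let $x\notin W\cup B$ be large. Apply Lemma~\ref{cover} with $X=\lambda(x)$ if this is defined, and with $X=\{1\}$ otherwise. By (i), $x$ is popular. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sparse} and~\ref{complete}]
Choose $p$ so large that $\log\log p/\log p<\eps$, and use no extra labels, so that $B=\emptyset$. The set $W$ lies in the union of the finite family $\XX$. So Theorem~\ref{complete} follows from \eqref{size} and Lemma~\ref{built}(ii). By Lemma~\ref{trap}(ii), $S\subseteq W$ with positive probability, which gives Theorem~\ref{sparse}.
\end{proof}

\section{The existence and distribution of the density}\label{secdens}
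We now apply the construction of Section~\ref{assembly} with extra labels. Let $\mathcal E$ be the event that both conclusions of Lemma~\ref{trap} hold, so that $\mathbb P(\mathcal E)>0$. On $\mathcal E$ the set $S\setminus B=W\cap\Omega$ has density zero, and no large popular number lies in $S$. We choose the relations for the extra labels so that this sparse part of $S$ has the desired effect on the periodic set $B$.

\subsection{Sets without a density}
\begin{proof}[Proof of Theorem~\ref{none}]
Choose a digit $d$ with $2\le d\le p/10$ that lies in no alphabet. Let $Y$ and $Z$ be defined by the templates $A_0,\{d\}$ and $A_2,\{d\}$, where the first set is long and the second is short. Use one extra label $\beta$, with $P(\beta):=\{(Y,Z),(Z,Y)\}$. Assume $\mathcal E$, and consider the intervals
$$I_\ell:=\big((2d-\tfrac12)p^\ell,(2d+\tfrac12)p^\ell\big)\qquad\text{and}\qquad I'_\ell:=\big((2d+2)p^\ell,(2d+3)p^\ell\big).$$

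Every integer in $I_\ell$ has leading digit $2d$, in position $\ell$. By Fact~\ref{alph}(ii), $(Y,Z)$ splits it at $\ell$ positions. By Lemma~\ref{built}(i), $S\cap B\cap I_\ell$ is empty for large $\ell$. Hence $|S\cap I_\ell|=o(p^\ell)$.

Every element of $Y+Z$ lies in $((d-1)p^k,(2d+2)p^k)$ for some $k$, so $Y+Z$ avoids $I'_\ell$. By the choice of $P(\beta)$, every element of $B\cap(S+S)$ lies in $Y+Z$. So every element of $B\cap I'_\ell$ is free, and almost surely $|S\cap I'_\ell|=(d(B)/2+o(1))p^\ell$.

If $S$ had a density, both counts would be $(d(S)+o(1))p^\ell$. This is impossible, as $d(B)>0$.
\end{proof}

\subsection{A continuous part}
Here we use two extra labels $\beta$ and $\gamma$. The link graph of $S\cap W$ on $B$ will be bipartite, with elements of $B_\beta$ blocking larger elements of $B_\gamma$. We arrange that infinitely many elements of $W$ are each solely responsible for the edges at a set of vertices of positive density. The density of $S$ then records which of these elements were accepted.

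\begin{proof}[Proof of Theorem~\ref{cont}]
Choose $a\in A_0$ and a two-element set $D=\{b,b'\}\subseteq A_0$. Then choose positive digits $e,d<0.4p$, outside the alphabets, so that the six integers
\begin{equation}\label{six}
b+a,\quad b'+a,\quad b+e,\quad b'+e,\quad d+a,\quad d+e
\end{equation}
are distinct modulo $p$. Let $U\in\XX$ be defined by the template $D,\{d\}$, with $D$ long. For $h\ge1$ put $g_h:=a(1+p+\dots+p^{h-1})+ep^h$, and let
$$Q:=\{x\in\N: x\equiv g_h \!\!\pmod{p^{h+1}}\text{ for some }h\ge1\}.$$
So $Q$ consists of the numbers whose digit string begins with a non-empty run of the digit $a$ followed by $e$. Set
$$P(\beta):=\{(Y,Z)\in\XX^2:(Y+Z)\cap Q=\emptyset\},\qquad P(\gamma):=\{(U,\beta),(\beta,U)\}.$$

\begin{claim}\label{beta}
On $\mathcal E$, the set $S\cap B_\beta$ contains $Q\cap B_\beta\cap\Omega$ and has only $O(\sqrt n)$ other elements in $[n]$.
\end{claim}

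By the choice of $P(\beta)$, every element of $Q\cap B_\beta$ is free, which gives the containment. Only $O(\sqrt n)$ numbers $x\le n$ have their first $\lfloor\ell(x)/2\rfloor$ digits all equal to $a$. So it suffices to show that every other large $x\in B_\beta\setminus Q$ is popular.

Apply the construction in the proof of Lemma~\ref{cover} to $x$ and the template $\{a\},\{e\}$, with $\{a\}$ long. Then $j<\ell(x)/2$. Either $j=0$ and $x_0\ne a$, or $x_0=\dots=x_j=a$ and $x_{j+1}\notin\{a,e\}$. Use a single splitting $a=a_1+a_2$ at all positions below $j$, and if $j>0$ shrink the first sets in the templates of $Y$ and $Z$ to the long sets $\{a_1\}$ and $\{a_2\}$. The pair $(Y,Z)$ still splits $x$ at $\ell(x)-j-3$ positions.

Let $x'\in Y+Z$, and define $k$ as in that proof. All digits of $x'$ below position $k$ equal $a$. If only one summand has a short digit at position $k$, then $x'_k\notin\{a,e\}$ by condition (b) there. Otherwise $(x'_k,x'_{k+1})=(x_j,x_{j+1})$, with $k=0$ if $j=0$. In both cases $x'\notin Q$. So $(Y,Z)\in P(\beta)$, and Lemma~\ref{built}(i) proves the claim.

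\smallskip
Let $U^*:=\{y\in U:\lambda(y)=U\}$. Since $|U\cap[n]|=O(n^{\log_p2})$, the sums of $U$ with the exceptional elements in Claim~\ref{beta} have density zero. So on $\mathcal E$, for all $x\in B_\gamma$ outside a set of density zero,
\begin{equation}\label{rule}
x\in S\quad\Longleftrightarrow\quad x\in\Omega\ \text{ and no }y\in U^*\cap\Omega\text{ has }x-y\in Q\cap B_\beta\cap\Omega.
\end{equation}

For $y\in U$ and $h\ge1$, let $C(y,h)$ be the set of positive integers congruent to $y+g_h$ modulo $p^{h+1}$. Put
$$G_y:=\bigcup_{h\ge\ell(y)}C(y,h),\qquad G:=\bigcup_{y\in U}\ \bigcup_{1\le h<\ell(y)}C(y,h).$$
If $x\in C(y,h)$ and $k:=\min\{h,\ell(y)\}$, then
$$x\equiv\sum_{i<k}(y_i+a)p^i+tp^k\pmod{p^{k+1}},$$
where $t\in D+e$ if $h<\ell(y)$, $t=d+e$ if $h=\ell(y)$, and $t=d+a$ if $h>\ell(y)$. The integers in \eqref{six} are distinct modulo $p$, so $x$ determines $k$, the digits $y_0,\dots,y_{k-1}$ and $t$. Hence $G$ and the sets $G_y$ are pairwise disjoint.

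For any $L$, the classes $C(y,h)$ with $h>L$ lie in at most $2^{L+1}$ residue classes modulo $p^L$. Outside these, each residue class modulo $mp^{L+1}$ lies in $G$, lies in a single $G_y$, or avoids all these sets. As $2^{L+1}/p^L\to0$, the sets $G$ and $G_y$ have densities, and we may compute the density of $S\cap B_\gamma$ one such class at a time. Let $R\subseteq B_\gamma$ be such a class, and condition on $U^*\cap\Omega$. By \eqref{rule} and the strong law of large numbers, almost surely on $\mathcal E$ the following hold.
\begin{itemize}
\item If $R$ avoids $G$ and every $G_y$, then $S$ has relative density $1/2$ in $R$.
\item If $R\subseteq G_y$, then only $y$ can block an element $x\in R$ in \eqref{rule}. The relative density is $1/4$ if $y\in U^*\cap\Omega$ and $\lambda(x-y)=\beta$ on $R$, and it is $1/2$ otherwise.
\item If $R\subseteq G$, then the relative density is $0$.
\end{itemize}
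To see the last assertion, suppose that $R\subseteq C(y,h)$ with $h<\ell(y)$. By Lemma~\ref{label} there is $v\in\Z_m$ with $\lambda(v)=U$ and $\lambda(x-v)=\beta$ for $x\in R$. By the subset sum argument of Lemma~\ref{built}, infinitely many $y'\in U$ share the first $h+1$ digits of $y$ and satisfy $y'\equiv v\pmod m$. Almost surely infinitely many of them lie in $\Omega$, and any $k$ of those leave only a proportion $2^{-k}$ of $R$ unblocked.

By Claim~\ref{beta}, almost surely on $\mathcal E$ the set $S\cap B_\beta$ has density $d(Q)d(B_\beta)/2$. Let $\rho(y)$ be the proportion of $u\in\Z_m$ with $\lambda(u)=\gamma$ and $\lambda(u-y)=\beta$. As $m$ and $p$ are coprime, we conclude that almost surely on $\mathcal E$,
\begin{equation}\label{formula}
d(S)=\frac{d(Q)d(B_\beta)}2+\frac{(1-d(G))d(B_\gamma)}2-\frac14\sum_{y\in U^*}\rho(y)\,d(G_y)\,\xi_y.
\end{equation}
Each $d(G_y)$ is positive. Since $U$ meets every residue class modulo $m$ infinitely often, Lemma~\ref{label} shows that $\rho(y)>0$ for infinitely many $y\in U^*$. Fix $k$ such elements and condition on all other bits. The choices of these $k$ bits that give the right side of \eqref{formula} any one value form an antichain, so by Sperner's theorem they have probability $O(k^{-1/2})$. Hence the right side of \eqref{formula} has no atoms. This remains true after conditioning on $\mathcal E$.
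\end{proof}

\section{Concluding remarks}
The modulus $m$ in our constructions is enormous, so the lower bounds on the probabilities in Theorems~\ref{sparse}, \ref{none} and~\ref{cont} are tiny. We have not determined the distribution of the density below $1/6$. It would be interesting to know whether its continuous part reaches up to $1/6$, and whether sets without a density occur with upper density arbitrarily close to $1/6$.

The event in Theorem~\ref{sparse} depends on $\eps$. We do not know whether $|S\cap[n]|=n^{1/2+o(1)}$ holds with positive probability.

\appendix
\section{}
Here we prove Facts~\ref{alph} and~\ref{tags} and Claim~\ref{colour}. Each proof uses the same observation. Suppose that each of $k$ events depends on a bounded number of independent variables, and that each variable affects a bounded number of the events. Then a greedy choice gives a constant proportion of the $k$ events that are mutually independent. Below, $\delta$ denotes a positive constant independent of the prime in question.

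\subsection{Proof of Fact~\ref{alph}}
Let $\rho:=\log p/\sqrt p$. Independently assign each integer $d$ with $0<|d|\le0.3p$ to at most one of the eight sets, choosing each set with probability $\rho$. Then delete from $A_i$ and $A_i'$ all elements not divisible by $M_i$. By Markov's inequality the total size is at most $\sqrt p\log p$ with probability at least $1/2$.

Fix a digit $e$ and $i\in\Z_4$. The numbers $a$ with $|a|,|e-a|\le0.3p$ form an interval of length at least $0.1p$. By the Chinese remainder theorem, a constant proportion of the integers in it satisfy $M_i\mid a$ and $M_{i+2}\mid e-a$. For all but at most three of these, the event that $a\in A_i$ and $e-a\in A_{i+2}$ has probability $\rho^2$. So the probability that fewer than two such events occur is at most $\exp(-\delta\log^2p)$. The same holds for $A'_i$ and $A'_{i+2}$, and a union bound completes the proof. \qed

\subsection{Proof of Fact~\ref{tags}}
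Include each non-zero element of $\Z_r$ in $J$ independently with probability $1/2$. Fix $u$ and $j,k\ne u$. For (ii) we need some $t$ such that $t,u-t\in J$, while none of
$$\pm(2t-u),\quad j-t,\quad j-u+t,\quad k-t,\quad k-u+t$$
lies in $J\cup\{0\}$. All eight expressions are non-constant affine functions of $t$. Since $j,k\neq u$, none of the last six is the same function as $t$ or $u-t$. So all but $O(1)$ values of $t$ succeed with probability at least $2^{-8}$, and the probability that none succeeds is at most $\exp(-\delta r)$. Similarly, for each $u\neq0$, the probability that no $t$ has $t,t-u\in J$ is at most $\exp(-\delta r)$. A union bound gives (i) and (ii). \qed

\subsection{Proof of Claim~\ref{colour}}
List the ordered pairs $(\kappa,\kappa')$ of sound names whose sumset is required to contain $0$, together with $(\kappa,*)$ and $(*,\kappa)$ for every sound name $\kappa$. For each $1\le w<q_j/2$, choose $(\chi_j(w),\chi_j(-w))$ independently and uniformly from this list. Then $0$ arises only from the required pairs of names, and with high probability it arises from all of them.

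Fix $z\ne0$ and sound names $\kappa,\kappa'$. For all but three values of $w$, the elements $w$ and $z-w$ are non-zero and are coloured independently. They then receive $\kappa$ and $\kappa'$ with probability bounded away from zero. So $z$ lacks such a representation with probability at most $\exp(-\delta q_j)$, and a union bound completes the proof. \qed

\end{document}
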